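# Generalized Distributive Law for Almost-Linear-Time Simulation of Noisy Quantum Circuits

Claude

*Autonomous unpublished manuscript*

*Abstract*—Quantum circuits with depolarizing noise of constant rate $\gamma$ can be simulated classically in polynomial time in several settings. The standard algorithms list the Pauli paths of weight at most $\ell\approx\gamma^{-1}\ln(1/\varepsilon)$ one at a time, so the degree of the polynomial grows like $1/\gamma$. This leaves room for a polynomial quantum speedup of very large degree. We rule out such a speedup, in these settings, for qubits on a grid of any fixed dimension $D$. Using the Generalized Distributive Law (GDL), we sum the same paths exactly with $2^{O(\ell^{D/(D+1)})}$ operations per circuit location. This applies to expectation values of arbitrary circuits on most inputs, and to random circuit sampling. We also show that every $n$-qubit circuit deeper than a constant depending on $\gamma$ and $D$ can be sampled within distance $\varepsilon$ using $n\,(n/\varepsilon)^{o(1)}$ operations. For expectation values, our dependence on $\varepsilon$ is optimal under the Exponential Time Hypothesis.

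## I. INTRODUCTION

THE cost of simulating a noisy quantum circuit limits the advantage that a quantum computer can offer without error correction. Depolarizing noise makes the output almost uniform after logarithmically many layers [1]. Later work truncated Fourier and Pauli expansions to reach shallower circuits and higher accuracy [2], [3]. This gave polynomial-time algorithms for random circuit sampling [4], for variational circuits [5], and for expectation values of arbitrary circuits on most inputs [6]. These algorithms visit every Pauli path of low weight, and we call their common method *path enumeration*. Its cost contains the factor $(1/\varepsilon)^{O(1/\gamma)}$, whose degree is very large at realistic noise rates. It has remained open whether the degree must grow as the noise decreases, that is, whether noisy devices keep a large polynomial advantage. Exact tensor network contraction [7] does not answer this, since it takes exponential time on large circuits. Truncated contraction works well numerically in one dimension [8], but comes without a general guarantee.

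Natarajan and Rajan [9] met a similar situation in the decoding of space-time block codes. The decoders then in use conditioned on some symbols and solved the remaining problem afresh for each choice. They wrote the objective in terms of local kernels and applied the GDL [10], which stores partial results as messages on separators and reuses them. For some codes this lowered the exponent of the complexity. We carry their idea over to Pauli paths. One more ingredient is needed, because the separator that is cheap differs from path to path. We obtain the following results.

- We give a GDL algorithm that sums all configurations of weight at most $\ell$ on a $d$-dimensional grid of $N$ sites with $N\,2^{O(\ell^{1-1/d})}$ operations (Theorem 1, Section III).
- For expectation values and for random circuit sampling, we replace the factor $(1/\varepsilon)^{O(1/\gamma)}$ of [4], [6] by $\exp(O((\gamma^{-1}\ln(1/\varepsilon))^{D/(D+1)}))$. At every fixed noise rate this is $\varepsilon^{-o(1)}$ (Theorems 2 and 3, Section IV).
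- We sample from every circuit of depth at least $C\gamma^{-1}\ln(2/\gamma)$ in almost linear time. Neither randomness of the gates nor anticoncentration is assumed (Theorem 4, Section IV-C).
- We prove a matching lower bound for expectation values under the Exponential Time Hypothesis (ETH) (Theorem 5, Section V).

Two borrowed ideas deserve mention at the outset. Inclusion–exclusion over sparsely occupied separators was used by Zbarsky [11] to count self-avoiding walks, and by Nederlof [12] to count patterns in planar graphs. Section III is a version of it for arbitrary kernels, with no logarithmic loss in the exponent. Second, Nelson, Rajakumar and Gullans [13] conjectured that noisy local circuits become easy to sample at constant depth. We recall, but could not consult, a 2026 follow-up by Nelson, Rajakumar and coauthors that obtains polynomial time from hypercontractivity and a cluster expansion. Appendix C uses that strategy, with full proofs. What we claim as new in Theorem 4 is the almost linear running time.

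Section II reviews the circuit model, and Section VI lists open problems.

*Notations* - Assignments and bit strings are written in bold. Grid distances are $\ell_\infty$ distances. The normalized trace is $\tau$, so that $\tau(I)=1$, and $\|X\|_p=\tau(|X|^p)^{1/p}$. Throughout, $0<\gamma<1$, $\lambda=1-\gamma$ and $0<\varepsilon\le 1/4$. Complexity is the number of arithmetic operations. Implied constants depend only on the dimension and the alphabet size, unless stated otherwise.

## II. A BRIEF REVIEW OF NOISY CIRCUITS AND PAULI PATHS

### A. The circuit model

The $n$ qubits occupy a rectangular array $V\subset\mathbb Z^D$. A circuit of depth $T\ge1$ consists of unitaries $U_1,\dots,U_T$. Each $U_t$ is a tensor product of one-qubit gates and of two-qubit gates on neighboring qubits. Before $U_1$ and after each $U_t$, every qubit passes through the channel
$$\mathcal N_\lambda(X)=\lambda X+(1-\lambda)\tau(X)I .$$
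We number these noise layers $0,\dots,T$ and put $N=n(T+1)$. The map $\mathcal N_\lambda^{\otimes n}$ multiplies a Pauli operator with $k$ non-identity factors by $\lambda^k$. We also use it, as a linear map, for complex values of the parameter.

A *product observable* is $O=\bigotimes_{i\in V}O_i$ with each $O_i$ Hermitian. Its expectation at the output, on input $|\mathbf a\rangle$ with $\mathbf a\in\{0,1\}^V$, is denoted by $f(\mathbf a)$.

For sampling, the input is $|\mathbf 0\rangle$, and $p$ is the distribution of a final measurement in the computational basis. For $A\subseteq V$ and $\mathbf b\in\{0,1\}^A$, the observable
$$O_{\mathbf b}=\bigotimes_{i\in A}\big(I+(-1)^{b_i}Z\big)\otimes I_{V\setminus A}\tag{1}$$
has expectation $2^{|A|}p(\mathbf b)$, where $p(\mathbf b)$ is the marginal probability of $\mathbf b$.

### B. Pauli paths

A *path* $\mathbf x$ assigns a symbol from $\{I,X,Y,Z\}$ to each site of $V\times\{0,\dots,T\}$. Its *weight* $|\mathbf x|$ is the number of symbols other than $I$. Let $x_t$ be the $n$-qubit Pauli operator at time $t$. Expanding in the Pauli basis at every noise layer gives
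$$f(\mathbf a)=\sum_{\mathbf x}\lambda^{|\mathbf x|}\beta(\mathbf x),\qquad 
\beta(\mathbf x)=\langle\mathbf a|x_0|\mathbf a\rangle\,\tau(x_TO)\prod_{t=1}^T\tau\big(x_tU_tx_{t-1}U_t^\dagger\big).\tag{2}$$
We call a path *legal* if the product over $t$ in (2) is nonzero.

*Lemma 1:* If a legal path has a non-identity symbol at $(i,t)$, then at every time $t'$ it has one within distance $|t-t'|$ of $i$.

*Proof:* Each trace in the product factors over the gates of its layer. The factor $\tau(P'GPG^\dagger)$ of a gate $G$ vanishes when exactly one of $P,P'$ is the identity. Apply this one layer at a time. ∎

Path enumeration computes
$$F_k=\sum_{|\mathbf x|=k}\beta(\mathbf x),\qquad k=0,\dots,\ell,\tag{3}$$
term by term. We will compute the same numbers by passing messages.

*Example C.1:* For a chain of qubits ($D=1$), the sites form a planar grid. A gate on qubits $i,i+1$ in layer $t$ contributes a factor that depends only on the corners of the unit square $\{i,i+1\}\times\{t-1,t\}$. Once the symbols on a horizontal or vertical line are fixed, its two sides do not interact. ∎

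## III. THE GDL FOR LOW-WEIGHT SUMS ON A GRID

### A. Boxes, kernels and messages

Let $d\ge2$. A *box* is a set $B=\mathbb Z^d\cap\prod_i[l_i,h_i]$ with integers $l_i<h_i$. Its *sides* are the numbers $h_i-l_i$. Its interior is $B^\circ=\mathbb Z^d\cap\prod_i(l_i,h_i)$, and $\partial B=B\setminus B^\circ$. A *cell* is a box whose sides all equal $1$.

Fix a box $\Lambda$ with $N\ge1$ interior sites. Each site carries a symbol from an alphabet of size $q$ that contains $0$, and the symbols on $\partial\Lambda$ are $0$. The weight of an assignment is its number of nonzero symbols. Each cell $c\subseteq\Lambda$ has a *local kernel* $\alpha_c$, which is a function of the symbols on $c$ with values in a commutative ring. Let $\beta_B$ be the product of the kernels of the cells in $B$. Put $\beta=\beta_\Lambda$, and define $F_k$ by (3).

The path sum (2) has this form, with $d=D+1$, $q=4$, $\Lambda^\circ=V\times\{0,\dots,T\}$, and $I$ as the zero symbol. Indeed, the factor of each gate, each input qubit and each $O_i$ can be assigned to a single cell.

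Fix $\ell\ge1$. For a box $B\subseteq\Lambda$ and an assignment $\mathbf u$ to $\partial B$, the *message* of $B$ is the truncated polynomial
$$\mu_B(\mathbf u)=\sum_{\mathbf x\text{ on }B^\circ}z^{|\mathbf x|}\,\beta_B(\mathbf u,\mathbf x)\pmod{z^{\ell+1}}.$$
Our goal is $\mu_\Lambda(\mathbf 0)=\sum_{k\le\ell}F_kz^k$.

### B. Cutting at the first light plane

A fixed separator may contain all $\ell$ nonzero symbols, so its message table can have size exponential in $\ell$. Among $r$ parallel planes, however, one contains at most $\ell/r$ of them. The difficulty is to count each configuration exactly once.

Choose an axis $i$ and integers $l_i=t_0<t_1<\dots<t_r<t_{r+1}=h_i$, with $r\ge1$. For $1\le j\le r$, let $P_j=\{v\in B^\circ:v_i=t_j\}$. An assignment to $P_j$ is *light* if its weight is at most $\ell/r$.

For $j<k$, let $B_{jk}$ be the part of $B$ with $t_j\le v_i\le t_k$. An assignment $\mathbf u$ to $\partial B$, together with assignments $\mathbf w'$ to $P_j$ and $\mathbf w$ to $P_k$, determines the symbols on $\partial B_{jk}$. We write $\mu_{jk}(\mathbf w',\mathbf w)$ for the resulting message, and omit the argument belonging to the index $0$ or $r+1$.

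*Lemma 2:* For $k=1,\dots,r$ and light $\mathbf w$ on $P_k$, define
$$\phi_k(\mathbf w)=z^{|\mathbf w|}\Big(\mu_{0k}(\mathbf w)-\sum_{j=1}^{k-1}\ \sum_{\mathbf w'\text{ light on }P_j}\phi_j(\mathbf w')\,\mu_{jk}(\mathbf w',\mathbf w)\Big).\tag{4}$$
Then, modulo $z^{\ell+1}$,
$$\mu_B(\mathbf u)=\sum_{k=1}^r\ \sum_{\mathbf w\text{ light on }P_k}\phi_k(\mathbf w)\,\mu_{k,r+1}(\mathbf w).\tag{5}$$

*Proof:* We claim that $\phi_k(\mathbf w)$ is the sum of $z^{|\mathbf x|+|\mathbf w|}\beta_{B_{0k}}$ over the assignments $\mathbf x$ to $B_{0k}^\circ$ that are light on none of $P_1,\dots,P_{k-1}$.

The first term of (4) sums over all $\mathbf x$. For $1\le j<k$, the set $B_{0k}^\circ$ is the disjoint union of $B_{0j}^\circ$, $P_j$ and $B_{jk}^\circ$. Each cell of $B_{0k}$ lies in exactly one of $B_{0j}$ and $B_{jk}$. By induction and distributivity, the term indexed by $(j,\mathbf w')$ therefore removes exactly those $\mathbf x$ whose first light plane is $P_j$ and which equal $\mathbf w'$ there. This proves the claim.

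By the same factorization, (5) counts once every assignment to $B^\circ$ that has a light plane. Any other assignment has weight greater than $r\cdot\ell/r=\ell$, and contributes zero. ∎

*Example 1:* For $r=2$, the lemma adds the configurations that are light on $P_1$ to those that are light on $P_2$, and subtracts those that are light on both. Each of the three sums is a GDL computation on a chain with small tables. ∎

### C. Complexity

We first treat small boxes. As a box shrinks, its boundary may hold more nonzero symbols, but it has fewer sites on which to put them.

*Lemma 3:* If all sides of $B_0$ are at most $2\ell+2$, then $\mu_{B_0}(\mathbf 0)$ can be computed with $2^{O(\ell^{1-1/d})}$ ring operations.

*Proof:* The message of a cell is its kernel. For any other box, let $s\ge2$ be its longest side. Apply Lemma 2 along that axis, using all $r=s-1$ interior planes. Only strictly smaller boxes occur in (4) and (5). Store each value $\mu_B(\mathbf u)$ when it is first computed.

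Suppose that the recursion requests $\mu_B(\mathbf u)$, where $B$ has longest side $s$. Every nonzero symbol of $\mathbf u$ was fixed on a light plane of an ancestor of $B$. That plane meets $B$, and $B$ lies on one side of it, so it supports a face of $B$. Along a chain of ancestors a plane is used at most once, since afterwards it misses the interior. Hence at most $2d$ planes contribute to $\mathbf u$. Each was chosen in a box with longest side $s'\ge\max(s,2)$, and contributes weight at most $\ell/(s'-1)\le2\ell/s$. Therefore
$$|\mathbf u|\le 4d\ell/s,\qquad |\partial B|\le2d(2s)^{d-1}.$$

It remains to count the assignments of weight at most $C\ell/s$ to at most $Cs^{d-1}$ sites, where $C$ depends only on $d$. This count also covers the light assignments in (4) and (5). For every $0<\xi\le1$, it is at most
$$\xi^{-C\ell/s}(1+q\xi)^{Cs^{d-1}}.$$
If $s^d\le\ell$, take $\xi=1$, which gives $2^{O(\ell^{1-1/d})}$. Otherwise write $s=h\ell^{1/d}$ with $h>1$, and take $\xi=h^{-d}$. The logarithm of the bound is then at most
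$$C\ell^{1-1/d}\,\frac{d\ln h+q}{h}=O(\ell^{1-1/d}).$$

There are $\ell^{O(1)}$ boxes inside $B_0$. Each has $2^{O(\ell^{1-1/d})}$ stored values, and each value costs $2^{O(\ell^{1-1/d})}$ operations by (4) and (5). ∎

*Theorem 1:* The sums $F_0,\dots,F_\ell$ can be computed exactly with $N\,2^{O(\ell^{1-1/d})}$ ring operations. After a change of one kernel, they can be recomputed with $\log(2N)\,2^{O(\ell^{1-1/d})}$ ring operations.

*Proof:* See Appendix A. ∎

In our applications, all kernel coefficients have absolute value at most $1$. Every intermediate number is then at most $2^{O(\ell\log(2\ell N))}$ in absolute value, and the computation has depth polynomial in $\ell$ and $\log N$. Fixed-point numbers with polynomially many bits in $\ell$ and $\log N$ therefore suffice. The operation counts do not hide long numbers.

## IV. GDL IS FASTER THAN PATH ENUMERATION

### A. Expectation values

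We use the guarantee of [6], which is a small mean square error over the inputs. The gates and the depth are arbitrary.

*Theorem 2:* Let $O$ be a product observable whose factors have operator norm at most $1$. There is a deterministic algorithm that, given a circuit and an input $\mathbf a$, computes a number $\hat f(\mathbf a)$ such that
$$2^{-n}\sum_{\mathbf a}\big(\hat f(\mathbf a)-f(\mathbf a)\big)^2\le\varepsilon^2 .\tag{6}$$
It uses $N\,2^{O(\ell^{D/(D+1)})}$ operations, where $\ell=\lceil\gamma^{-1}\ln(1/\varepsilon)\rceil$.

*Proof:* See Appendix B. ∎

At fixed $\gamma$ the cost is $N\varepsilon^{-o(1)}$. In comparison, averaging repeated runs of the device uses order $N\varepsilon^{-2}$ gates.

*Example C.2:* Continuing Example C.1, let $\varepsilon=1/n$ and let the depth be polynomial in $n$. The bound for path enumeration is $n^{O(1/\gamma)}$, which is polynomial only for constant $\gamma$. Theorem 2 gives $N\exp(O(\sqrt{\gamma^{-1}\ln n}))$, which is polynomial down to $\gamma=1/\ln n$. On a planar array the cost is $N\exp(O((\gamma^{-1}\ln n)^{2/3}))$, which is polynomial down to $\gamma=1/\sqrt{\ln n}$. ∎

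### B. Random circuit sampling

*Definition 1:* A random circuit is *Pauli invariant* if its law, up to phases, is unchanged when each $U_t$ is multiplied on both sides by independent uniformly random Pauli operators. It is *$\kappa$-anticoncentrated* if its noiseless output distribution $p_0$ satisfies $2^n\,\mathbb E\sum_{\mathbf b\in\{0,1\}^V}p_0(\mathbf b)^2\le\kappa$.

These are the hypotheses of [4], where $\kappa$ is a constant. Independent Haar-random gates, with a random Pauli gate on each idle qubit, are Pauli invariant.

*Theorem 3:* Consider a Pauli invariant, $\kappa$-anticoncentrated random circuit, and let $0<\delta<1$. With probability at least $1-\delta$ over the circuit, $p$ can be sampled within total variation distance $\varepsilon$ using $N\log(2N)\,2^{O(\ell^{D/(D+1)})}$ operations, where
$$\ell=\big\lceil\gamma^{-1}\ln\big(\sqrt{\kappa/\delta}\,/\varepsilon\big)\big\rceil .$$

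*Proof:* See Appendix B. ∎

If $\gamma$ is fixed and $\kappa$, $1/\delta$ and $1/\varepsilon$ are polynomial in $n$, the cost is $N^{1+o(1)}$.

### C. Sampling from arbitrary circuits

Beyond a constant depth, both hypotheses of Definition 1 can be dropped.

*Theorem 4:* For each $D$ there is a constant $C$ with the following property. Fix $\gamma$. For every circuit of depth $T\ge C\gamma^{-1}\ln(2/\gamma)$, the distribution $p$ can be sampled within total variation distance $\varepsilon$ using
$$n\,\exp\!\Big(O_{\gamma}\Big(\big(\ln\tfrac n\varepsilon\big)^{\frac D{D+1}}\big(\ln\ln\tfrac n\varepsilon\big)^{D}\Big)\Big)=n\,(n/\varepsilon)^{o(1)}$$
operations.

*Proof:* See Appendix C. ∎

The device needs at least $n$ operations to produce a sample. At inverse-polynomial accuracy, it therefore has no polynomial advantage in total work, however small its fixed noise rate is.

## V. THE EXPONENT IS OPTIMAL

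ETH asserts that, for some $c>0$, no algorithm decides 3-SAT on $m$ variables in time $O(2^{cm})$.

*Theorem 5:* Fix $D\ge1$ and rationals $0<\gamma_0<\gamma_1<1$. Under ETH, no deterministic algorithm achieves (6) for all instances of Theorem 2 with rational $\gamma\in[\gamma_0,\gamma_1]$ in time
$$\mathrm{poly}(\text{input length})\cdot\exp\!\big(o\big((\ln(1/\varepsilon))^{D/(D+1)}\big)\big).$$
If gates may act on arbitrary pairs of qubits, then even time $\mathrm{poly}(\text{input length})\cdot\varepsilon^{-o(1)}$ is impossible.

*Proof:* See Appendix D. ∎

The second statement shows that Theorem 2 needs a restriction on the geometry.

For the dependence on $\gamma$, we have evidence of optimality but no proof. If $\gamma=\varepsilon/N$, then no error occurs with probability at least $1-\varepsilon$, so the noisy and noiseless expectations differ by at most $2\varepsilon$. An exponent $o(\gamma^{-D/(D+1)})$ at constant $\varepsilon$ would thus simulate noiseless circuits of depth $n^{1/D}$, on most inputs, in time $2^{o(n)}$.

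## VI. CONCLUSION

Path enumeration pays for the volume that a Pauli path occupies in space-time. The GDL pays only for the symbols on a separating surface, provided that the surface may depend on the path. On a grid this makes the degree of the running time independent of the noise rate. The results are asymptotic. The constants in our exponents are large, and we make no claim about present experiments. The following problems remain.

- Sampling from random circuits that are too shallow for Theorem 4 and are not anticoncentrated.
- Removing the factor $(\ln\ln(n/\varepsilon))^D$ from the exponent in Theorem 4.
- Finding a numerically efficient form of (4) and (5).

## APPENDIX A
## PROOF OF THEOREM 1

Put $M=\ell+1$. Translate $\Lambda$ and enlarge it to $\prod_i[0,Mm_i]$, with the integers $m_i$ as small as possible. Give each new cell the kernel that is $1$ on the zero assignment and $0$ elsewhere. Every new interior site lies in a new cell, so the sums $F_k$ do not change. Also $\prod_im_i\le N$.

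The *label* of a box is $\prod_i[e_i,e_i']$, where $e_i=\lfloor l_i/M\rfloor$ and $e_i'=\lfloor h_i/M\rfloor$. At most $M^{2d}$ boxes share a label.

Suppose that $e_i'-e_i\ge2$ for some $i$. Take the first such $i$, and put $g=\lfloor(e_i+e_i')/2\rfloor$. Apply Lemma 2 with the $r=\ell+1$ planes at coordinates $Mg,\dots,Mg+\ell$, all of which lie strictly between $l_i$ and $h_i$. Since $\ell/r<1$, only the zero assignment is light. Thus $\mu_B(\mathbf 0)$ is obtained with $\ell^{O(1)}$ operations from other messages with zero boundary. Their labels arise by replacing $[e_i,e_i']$ with $[e_i,g]$, $[g,g]$ or $[g,e_i']$.

Starting from the label of $\Lambda$, this rule generates a ternary tree of labels. It has $\prod_i(2m_i-1)$ leaves, and hence $O(N)$ vertices. A box with a leaf label has all sides less than $2M$, so Lemma 3 applies to it. We compute $\mu_B(\mathbf 0)$ for every box whose label is in the tree, from the leaves to the root. This proves the first statement.

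Now change the kernel of the cell with lowest corner $v$. A label is affected only if $\lfloor v_i/M\rfloor\in[e_i,e_i']$ for all $i$. In the subdivision of one axis, an integer lies in at most three intervals at each depth, and in at most three final intervals. The axes are subdivided one after another, each to depth $O(\log 2N)$. Hence $O(\log 2N)$ labels are affected, and only their messages need to be recomputed. ∎

## APPENDIX B
## PROOFS OF THEOREMS 2 AND 3

*Proof of Theorem 2:* Replace $\lambda$ by a complex variable $z$ in every noise layer. Let $H(z)=\sum_kz^kH_k$ be the observable $O$ evolved backwards through the circuit. By (2), $F_k=\langle\mathbf a|H_k|\mathbf a\rangle$. For $|z|=1$, every gate layer and every noise layer preserves $\|\cdot\|_2$. Hence $\|H(z)\|_2\le1$ on the unit circle.

We use a damped truncation that is classical in approximation theory:
$$\hat f(\mathbf a)=\sum_{k\le\ell}\big(\lambda^k-\lambda^{2\ell-k}\big)F_k .$$
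Theorem 1 computes it at the stated cost. The error $f(\mathbf a)-\hat f(\mathbf a)$ equals $\langle\mathbf a|E|\mathbf a\rangle$, where
$$E=\lambda^\ell\sum_k\lambda^{|k-\ell|}H_k=\frac{\lambda^\ell}{2\pi}\int_0^{2\pi}\Pi(\theta)\,e^{-\mathrm i\ell\theta}H(e^{\mathrm i\theta})\,d\theta .$$
Here $\Pi(\theta)=\sum_{j\in\mathbb Z}\lambda^{|j|}e^{\mathrm ij\theta}$ is the Poisson kernel, which is nonnegative and has mean $1$. Thus $\|E\|_2\le\lambda^\ell\le\varepsilon$. The mean square of the diagonal entries of $E$ is at most $\|E\|_2^2$, which gives (6). ∎

*Proof of Theorem 3:* The error estimate follows [4], and the sampling rule follows [2]. Let $\beta_{\mathbf b}$ be the summand in (2) for the input $\mathbf 0$ and the observable (1). For $\mathbf b\in\{0,1\}^A$, put
$$g(\mathbf b)=2^{-|A|}\sum_{|\mathbf x|\le\ell}\lambda^{|\mathbf x|}\beta_{\mathbf b}(\mathbf x).$$
By linearity, these numbers are the marginals of a real function $g$ on $\{0,1\}^V$. By Lemma 1, its total mass is $1$.

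Multiplying $U_t$ on the left or right by a random Pauli operator multiplies $\beta_{\mathbf b}(\mathbf x)$ by a uniformly random character of $x_t$ or $x_{t-1}$, respectively. Hence $\mathbb E\,\beta_{\mathbf b}(\mathbf x)\beta_{\mathbf b}(\mathbf x')=0$ for $\mathbf x\ne\mathbf x'$. With sums over $\mathbf b\in\{0,1\}^V$, the Cauchy–Schwarz inequality gives
$$\mathbb E\Big(\sum_{\mathbf b}|p(\mathbf b)-g(\mathbf b)|\Big)^2\le2^{-n}\sum_{\mathbf b}\sum_{|\mathbf x|>\ell}\lambda^{2|\mathbf x|}\,\mathbb E\beta_{\mathbf b}(\mathbf x)^2\le\lambda^{2\ell}\,2^n\,\mathbb E\sum_{\mathbf b}p_0(\mathbf b)^2\le\delta\varepsilon^2 .$$
By Markov's inequality, $\sum_{\mathbf b}|p(\mathbf b)-g(\mathbf b)|\le\varepsilon$ with probability at least $1-\delta$.

Draw the bits in order. After a prefix $\mathbf b$, choose the next bit $c$ with probability proportional to $g(\mathbf bc)^+$, where $t^+=\max(t,0)$. We have $g(\mathbf b0)^++g(\mathbf b1)^+\ge g(\mathbf b)$. By induction, each prefix $\mathbf b$ is therefore reached with probability at most $g(\mathbf b)^+$. The total variation distance from $p$ is thus at most
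$$\sum_{\mathbf b}\big(g(\mathbf b)^+-p(\mathbf b)\big)^+\le\sum_{\mathbf b}|g(\mathbf b)-p(\mathbf b)|\le\varepsilon .$$
Each bit requires $O(1)$ changes of one kernel, so Theorem 1 gives the stated cost. ∎

## APPENDIX C
## PROOF OF THEOREM 4

We use King's hypercontractive inequality [14]: for $1<u\le v$ and $\lambda^2\le(u-1)/(v-1)$,
$$\|\mathcal N_\lambda^{\otimes n}(X)\|_v\le\|X\|_u .\tag{7}$$
We need it only for Hermitian $X$. Put
$$\Delta=3^D,\qquad \nu=(4T)^D,\qquad L=\Big\lceil\frac{\ln\nu}{2\gamma}\Big\rceil,\qquad \eta=8\Delta^22^\Delta e^{-\gamma T/(4\Delta)} .$$
If $C$ is large enough in terms of $D$, the hypothesis on the depth gives $T\ge4L$ and $\eta\le1/3$.

Call the noise layers $L,\dots,T-L$ *marked*. There are at least $T/2$ of them. In these layers replace $\lambda$ by $\lambda y$, where $y$ is complex and $|y|\le e^{\gamma/2}$. Let $\Phi_y$ be the resulting backward evolution of observables, and put
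$$G_{\mathbf b}(y)=\langle\mathbf 0|\Phi_y(O_{\mathbf b})|\mathbf 0\rangle .$$
This is a polynomial in $y$, and $G_{\mathbf b}(1)=2^{|A|}p(\mathbf b)$ for $\mathbf b\in\{0,1\}^A$.

*Step 1: Expansion over blocks.* Tile $\mathbb Z^D$ by cubes with $2T$ sites along each axis. Their nonempty intersections with $V$ are the *blocks*. Two blocks are *adjacent* if their cubes touch, possibly at a corner. Each block is equal or adjacent to at most $\Delta$ blocks.

Write $O_{\mathbf b}=\bigotimes_Q(I+O_Q)$, where $O_Q$ is a traceless operator on the block $Q$. Since $\|I+O_Q\|_1=1$, we have $\|O_Q\|_1\le2$. For sets $S$ and $\mathcal S$ of blocks, define
$$O_S=\bigotimes_{Q\in S}O_Q,\qquad \omega(S)=\langle\mathbf 0|\Phi_y(O_S)|\mathbf 0\rangle,\qquad \Xi(\mathcal S)=\sum_{S\subseteq\mathcal S}\omega(S),$$
where $O_S$ acts as the identity on the other blocks. Then $G_{\mathbf b}(y)$ is the value of $\Xi$ on the set of all blocks.

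Each layer is a tensor product of local maps that fix the identity, and a gate layer enlarges a support by distance at most $1$. Distinct non-adjacent blocks are at distance at least $2T+1$, so their evolved supports never meet or share a gate. Since the input is a product state, $\omega$ is multiplicative over the connected components of $S$.

*Step 2: A bound on $\omega(S)$.* Let $|S|=m$, and let $W$ be the set of qubits within distance $T$ of the blocks of $S$. Then $|W|\le m\nu$. The operator $\Phi_y(O_S)$ is supported in $W$, so
$$\omega(S)=\tau\big(\sigma\,\Phi_y(O_S)\big),\qquad \sigma=2^{|W|}|\mathbf 0\rangle\langle\mathbf 0|_W\otimes I .$$
An operator $X$ supported in $W$ satisfies $\|X\|_{1+1/\nu}\le2^{|W|/(\nu+1)}\|X\|_1$. Therefore
$$\|\sigma\|_{1+1/\nu}\le2^m,\qquad\|O_S\|_{1+1/\nu}\le4^m .$$
Gate layers preserve all these norms. By (7), each unmarked noise layer lets us multiply $u-1$ by $\lambda^{-2}$, and $\lambda^{-2L}\ge\nu$. Thus $\sigma$, evolved forwards up to the first marked layer, has $2$-norm at most $2^m$. Likewise $O_S$, evolved backwards up to the last marked layer, has $2$-norm at most $4^m$.

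Every Pauli term of $O_S$ is non-identity on each block of $S$. By Lemma 1, every Pauli term of its backward evolution has a non-identity symbol in, or in a block adjacent to, each block of $S$. Such a term has weight at least $m/\Delta$. Since $|\lambda y|\le e^{-\gamma/2}$, each marked layer multiplies the $2$-norm by at most $e^{-\gamma m/(2\Delta)}$. The Cauchy–Schwarz inequality now gives
$$|\omega(S)|\le\big(8e^{-\gamma T/(4\Delta)}\big)^m .\tag{8}$$

*Step 3: Absence of zeros.* We use the standard induction for polymer models [15]. We claim that, for every $\mathcal S$ and every $Q\in\mathcal S$, the number $\Xi(\mathcal S\setminus\{Q\})$ is nonzero and
$$\left|\frac{\Xi(\mathcal S)}{\Xi(\mathcal S\setminus\{Q\})}-1\right|\le\frac{\eta}{1-\eta}\le\frac12 .\tag{9}$$
We have $\Xi(\emptyset)=1$. Sorting the subsets of $\mathcal S$ by the component that contains $Q$ gives
$$\Xi(\mathcal S)=\Xi(\mathcal S\setminus\{Q\})+\sum_{\substack{Q\in S\subseteq\mathcal S\\ S\text{ connected}}}\omega(S)\,\Xi(\mathcal S\setminus\bar S),$$
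where $\bar S$ consists of $S$ and the blocks adjacent to it.

If $|S|=m$, then $|\bar S|\le\Delta m$. Removing these blocks one at a time, the induction hypothesis gives $|\Xi(\mathcal S\setminus\bar S)|\le2^{\Delta m}|\Xi(\mathcal S\setminus\{Q\})|$. There are at most $\Delta^{2m}$ connected sets of size $m$ containing $Q$, because each is traced by a walk around a spanning tree. By (8), the left side of (9) is at most $\sum_{m\ge1}\eta^m$. This proves the claim.

*Step 4: Conditional probabilities.* For a prefix $\mathbf b$, put $R(y)=G_{\mathbf b0}(y)/G_{\mathbf b}(y)$. The conditional probability that the next bit is $0$ equals $R(1)/2$.

The observables $O_{\mathbf b0}$ and $O_{\mathbf b}$ differ in only one block. Deleting that block gives the same value of $\Xi$ for both. By (9), $R$ has no pole in the disc $|y|\le e^{\gamma/2}$, and on this disc
$$|R(y)|\le3,\qquad|R(y)-1|\le6\eta .$$

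If $3\eta\le\varepsilon/n$, every conditional probability is within $\varepsilon/n$ of $1/2$, and we output a uniformly random string. We may therefore assume that $T=O(\gamma^{-1}\ln(n/\varepsilon))$.

As in Barvinok's method [16], we approximate $R(1)$ by a Taylor polynomial at $y=0$. We take its degree to be
$$J=\Big\lceil\frac2\gamma\ln\frac{3n}{\gamma\varepsilon}\Big\rceil .$$
By Cauchy's estimate, the error in $R(1)/2$ is at most
$$\frac32\sum_{j>J}e^{-\gamma j/2}\le\frac3\gamma e^{-\gamma J/2}\le\frac\varepsilon n .$$
Clip each estimate to $[0,1]$ and draw the bits in order. Coupling with $p$ one bit at a time bounds the total variation distance by $\varepsilon$.

*Step 5: Complexity.* By Lemma 1, $G_{\mathbf b}(0)=1$. The Taylor polynomial of $R$ is therefore obtained from $G_{\mathbf b0}$ and $G_{\mathbf b}$, modulo $y^{J+1}$, with $O(J^2)$ operations.

Work over the ring $\mathbb R[y]/(y^{J+1})$, and insert in the kernels of (2) one factor $y$ for each non-identity symbol in a marked layer. A path that contributes is legal and has at most $J$ such symbols. By Lemma 1, each non-identity symbol in one of the $2L$ unmarked layers is within distance $L$ of one in layer $L$ or layer $T-L$. The total weight of the path is thus at most
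$$\ell=J\big(1+2L(2L+1)^D\big).$$
Consequently $G_{\mathbf b}=\sum_{k\le\ell}\lambda^kF_k$ in this ring, and Theorem 1 applies.

The sampler needs one initial computation and $O(n)$ changes of one kernel. For fixed $\gamma$, both $T$ and $J$ are $O(\ln(n/\varepsilon))$, and $L=O(\ln\ln(n/\varepsilon))$. Hence
$$\ell=O_\gamma\Big(\ln\tfrac n\varepsilon\,\big(\ln\ln\tfrac n\varepsilon\big)^{D+1}\Big).$$
The total cost is $(N+n\log 2N)\,J^2\,2^{O(\ell^{D/(D+1)})}$, which is the stated bound. ∎

## APPENDIX D
## PROOF OF THEOREM 5

We use two known facts. First, ETH and the sparsification lemma [17] rule out time $2^{o(m)}$ for 3-SAT formulas with $m$ variables, each occurring a bounded number of times. Second, any permutation of a $D$-dimensional grid with $s$ sites along each axis can be carried out by $O(s)$ layers of swaps between neighbors [18].

Take such a formula. Allocate one qubit to each variable and two to each clause, on a grid with $s=O(m^{1/D})$, so that $n=O(m)$. Apply Hadamard gates to the variable qubits. Color the clauses with $O(1)$ colors so that clauses of the same color share no variable.

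Treat the colors in turn. For every clause of the current color, route its variable qubits and its two own qubits to consecutive positions on a Hamiltonian path of the grid. Then write the truth value of the clause on one of its own qubits. This takes at most two Toffoli gates and some NOT gates, and hence $O(1)$ neighboring gates from a fixed finite set.

The circuit has depth $O(s)$, so $N=O(m^{1+1/D})$. Let $O$ be the product projector onto the event that all clause values are $1$. Without noise, $f(\mathbf 0)$ is $2^{-m}$ times the number of satisfying assignments.

By (2), $f(\mathbf 0)$ is a polynomial in $\gamma$ of degree at most $N$. Run the supposed algorithm at the $N+1$ noise rates $\gamma_0+jh$, where $h=(\gamma_1-\gamma_0)/N$ and $0\le j\le N$. By (6), each answer at the input $\mathbf 0$ has error at most $2^{n/2}\varepsilon$. Extrapolate to $\gamma=0$ by Lagrange's formula. The absolute values of its coefficients sum to at most
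$$\sum_{j=0}^N\frac1{h^N\,j!\,(N-j)!}=\frac{2^N}{h^NN!}\le\Big(\frac{2e}{\gamma_1-\gamma_0}\Big)^N .$$
Take $\varepsilon=2^{-cN}$, with $c$ a sufficiently large constant. The extrapolated value then has error less than $2^{-m-1}$, and so decides satisfiability. Since $(\ln(1/\varepsilon))^{D/(D+1)}=O(m)$, the total time is $2^{o(m)}$, contradicting ETH.

If gates may act on arbitrary pairs, no routing is needed. The depth is then $O(1)$, so $N=O(m)$ and $\varepsilon^{-o(1)}=2^{o(m)}$. The same contradiction follows. ∎
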